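# Conversion times of strain pseudospins: a Vogel-Fulcher law for vector order parameters, and its failure for a scalar one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo quenches of strain-pseudospin models have suggested that austenite-martensite conversion times follow a generic Vogel-Fulcher law, diverging at a scaled temperature $\tau_4$ well below the Landau transition $T_0$. We prove bounds on these times, keeping the full power-law compatibility potential. For vector order parameters, sparse seeds and large energy scale $E_0$, the time to convert a fixed small fraction of the sample obeys $\ln t\asymp E_0/(T_0-T)$. The upper bound rests on a proof that previously formed martensite cannot trap the dynamics at this stage. For the scalar square-to-rectangle transition, the nucleation time obeys $\ln t\asymp E_0/(T_0-T)^{3/2}$, so the law is not generic. Finally, at the simulated material parameters and for arbitrary seeds, the half-conversion time is bounded around $\tau_4$, uniformly in the system size.

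## I. Introduction

Martensitic alloys cooled through their first-order transition can incubate for long times before they transform [1]. Strain-pseudospin Hamiltonians [2] give a minimal setting for this effect. Each site is either austenite or one of $N_v$ martensite variants, and elastic compatibility couples the sites through an anisotropic power-law potential.

Simulations of the scalar square-to-rectangle (SR) transition found delays that fit $\exp(\mathrm{const}/|\tau-\tau_4|)$ [3]. Shankaraiah [4] obtained the same fit for the vector triangle-to-centered-rectangle (TCR), square-to-oblique (SO) and triangle-to-oblique (TO) transitions, and concluded that it is generic. Later work interpreted the delays through Fourier-space bottlenecks [5] and partial equilibration [6]. These studies are numerical or heuristic. To our knowledge, no law for the conversion time has been proved.

Two kinds of rigorous result come close. First, without elasticity, the logarithm of the metastable lifetime of the 2D Ising model is inversely proportional to the driving field [7]. Nucleation is also understood for the Blume-Capel model [8] and for long-range ferromagnetic chains [9]. These results do not cover the compatibility potential, which changes sign and is not absolutely summable. Second, continuum elasticity gives the minimal energies of static inclusions [10,11] and examples of stress-free ones [12,13]. A static nucleus does not determine a conversion time, because martensite that has already formed stresses and obstructs the remaining austenite.

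The questions are therefore where the conversion time diverges, by what law, and whether that law depends on the order parameter. We prove a two-sided Vogel-Fulcher law at $T_0$ for vector order parameters (Theorem 1), a different sharp exponent for SR (Theorem 2), and the absence of a divergence at $\tau_4$ (Theorem 3).

Section II defines the models. Section III constructs droplets and shows that they can be grown in a partly converted sample. Sections IV, V and VI prove the three theorems, and Section VII summarizes them and their limits. An Appendix relates lattice and continuum elasticity.

## II. Strain-pseudospin Hamiltonians

On a periodic lattice of $N=L^2$ sites, let $S(x)=(S_2,S_3)\in V\cup\{0\}$. The set $V$ consists of unit vectors at angles $2\pi j/3$ (TCR), $\pi/4+j\pi/2$ (SO), or $j\pi/3$ (TO). Put $q=N_v+1$. The Hamiltonian of Refs. [2,4] is

$$\beta H=bE,\qquad E=-hM+G,\qquad G=P+aW. \tag{2.1}$$

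The martensite number, domain-wall energy and compatibility energy are

$$M=\sum_x|S(x)|^2,\qquad P=\|\nabla S\|^2,\qquad W=\sum_k|u(k)\cdot\hat S(k)|^2 . \tag{2.2}$$

Here $\nabla$ is the nearest-neighbour difference, the Fourier transform is unitary, and $k\in(-\pi,\pi]^2$. With $K_\mu=2\sin(k_\mu/2)$,

$$u(k)=(K_x^2-K_y^2,\ 2\gamma K_xK_y)/K^2,\qquad u(0)=0 . \tag{2.3}$$

For TCR and TO, $\gamma=1$. For SO, the real-space constraint (2.7a) of Ref. [4] gives $\gamma=1$, while its square-lattice Fourier coefficients give $\gamma=\sqrt2$. We write $W(f,g)$ for the real bilinear form of $W$.

For SR, $V=\{(\pm1,0)\}$ and the compatibility energy is

$$W_{SR}=\sum_{k\ne0}\frac{(K_x^2-K_y^2)^2\,|\hat S_2(k)|^2}{K^4+8(A_1/A_3)K_x^2K_y^2}. \tag{2.4}$$

This lies between two positive multiples of the $W$ in (2.2).

In the notation of Ref. [4],

$$b=E_0\bar\varepsilon^2\xi^2,\qquad h=-g_L(\tau)/\xi^2,\qquad a=A_1/2\xi^2>0 . \tag{2.5}$$

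As $T\uparrow T_0$, we have $\tau\to1$, $\bar\varepsilon\to1$ and $h\simeq(1-\tau)/\xi^2\propto T_0-T$. Positive constants $c,C$ depend only on the transition and the stiffness ratios, and may change from line to line.

We use continuous-time Metropolis dynamics. Each site proposes a uniformly chosen new value at rate one, so a unit of time corresponds to one sweep. The process is reversible for the weights $\mu(S)=e^{-bE(S)}$. Let $T(m)$ be the first time at which $M\ge m$, and put $t_\nu=T(\nu N)$. The conversion time $t_m$ of Ref. [4] is $t_{1/2}$. A *path* is a sequence of single-site changes.

**Lemma 1.** (i) If $b\ge4\ln(qN)$, then $\sum_Se^{-bP(S)/4}\le eq$. The same holds for configurations on a square subregion.

(ii) Started from $S_0\notin B$, the process enters a set $B$ by time $t$ with probability at most $Nt\,\mu(B)/\mu(S_0)$.

*Proof.* (i) Each bond with unequal ends contributes at least $1$ to $P$. Keeping only the bonds of a spanning tree bounds the sum by $q(1+qe^{-b/4})^N\le eq$.

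(ii) Under the stationary weights, the flux into $B$ equals the flux out, which is at most $N\mu(B)$. Trajectories from $S_0$ carry weight $\mu(S_0)$. ∎

Upper bounds will come from a variant of the path method of Holley and Stroock [14].

**Lemma 2.** Assign to each $S$ in a set $\Omega$ at least $p$ paths starting at $S$. Suppose that each has at most $n$ steps, stays at energies $\le E(S)+\Gamma$, and ends at energy $\le E(S)-\Delta$. Suppose also that at most $J$ of all these paths use any given transition, at most $J'$ end at any given configuration, and $4J'e^{-b\Delta}\le p$. Then, from $S_0\in\Omega$,

$$\Pr(\text{no exit from }\Omega\text{ by time }t)\le\Big[\frac{\mu(\Omega)}{\mu(S_0)}\Big]^{1/2}e^{-\lambda t},\qquad \lambda=\frac{p\,e^{-b\Gamma}}{4qnJ}. \tag{2.6}$$

*Proof.* Erase loops from the paths. Let $\phi$ vanish outside $\Omega$, and let $\mathcal D(\phi)$ be its Dirichlet form. Each transition on a path from $S$ has conductance at least $\mu(S)e^{-b\Gamma}/q$. For a path from $S$ to $S'$, use

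$$\phi(S)^2\le2[\phi(S)-\phi(S')]^2+2\phi(S')^2 .$$

Multiply by $\mu(S)$, apply Cauchy-Schwarz along the path, and sum over paths. This gives

$$p\|\phi\|_\mu^2\le2qnJe^{b\Gamma}\mathcal D(\phi)+2J'e^{-b\Delta}\|\phi\|_\mu^2 .$$

Hence $\mathcal D(\phi)\ge\lambda\|\phi\|_\mu^2$. The semigroup killed on leaving $\Omega$ therefore has norm at most $e^{-\lambda t}$. Applying it to the indicator of $\Omega$ gives (2.6). ∎

For bounded $h$ we have $|E|\le CN$, so the prefactor in (2.6) is at most $e^{C(1+b)N}$.

## III. Self-accommodated droplets

We regard a lattice field as a function that is constant on each unit cell. For a displacement $w$, let $e(w)$ be its symmetrized gradient. To a pseudospin $z$ associate the traceless strain

$$Z(z)=\begin{pmatrix}z_2&\gamma z_3\\ \gamma z_3&-z_2\end{pmatrix}. \tag{3.1}$$

All norms below are $L^2$ norms. The next lemma is proved in the Appendix.

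**Lemma 3.** Let $f$ be a lattice field, $w$ a periodic $H^1$ displacement, and $\rho=Z(f)-e(w)$.

(a) $W(f)\le C(\|\rho\|^2+\|\nabla f\|^2)$.

(b) Each configuration $S$ has a function $\Theta\ge0$, independent of $f$ and $w$, with $\|\Theta\|^2\le CW(S)$ and $|W(f,S)|\le\int(|\rho|+|\nabla f|)\,\Theta$.

(c) Each $S$ has an affine-plus-periodic displacement $w_S$ with $\|Z(S)-e(w_S)\|^2\le CG(S)$.

### A. A stress-free droplet

We use the known nested-polygon construction [12], and write it out so that it can be checked. Let $\gamma=1$. Take $(\theta,\varphi_0)=(\pi/3,-\pi/4)$ for TCR and TO, and $(\pi/4,-\pi/8)$ for SO. Let $n_j$ be the unit vector at angle $\varphi_j=\varphi_0+j\theta$, and let $\perp$ denote rotation by $\pi/2$. The number $r_0=(1-\sin\theta)/\cos\theta$ satisfies

$$1-r_0\cos\theta=\sin\theta,\qquad \cos\theta-r_0=r_0\sin\theta. \tag{3.2}$$

The points $x_j=n_j$ ($j$ even) and $x_j=r_0n_j$ ($j$ odd) form an outer and an inner regular polygon. The triangles $x_{j-1}x_jx_{j+1}$ tile the region between them. Set $w=0$ outside the outer polygon, and

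$$w(x)=\begin{cases}2(x\cdot n_j-\cos\theta)\,n_j^\perp&\text{in triangle }j\text{, for odd }j,\\ -2\sin\theta\,x^\perp+2(x\cdot n_j-r_0\cos\theta)\,n_j^\perp&\text{in triangle }j\text{, for even }j,\\ -2\sin\theta\,x^\perp&\text{in the inner polygon.}\end{cases} \tag{3.3}$$

By (3.2), the affine pieces agree at all shared vertices, so $w$ is continuous. In triangle $j$, $e(w)=Z(z)$ with $z$ the unit vector at angle $2\varphi_j+\pi/2$, which belongs to $V$. Elsewhere $e(w)=0$. This is a stress-free ring of martensite in austenite, and it can be scaled to any size.

### B. Growth on the lattice

Let $R$ be a large integer, $Q$ a square of $4R\times4R$ cells, and $D\subset Q$ a concentric open square. We place the origin at their centre.

**Lemma 4.** Let a field $z$ take values in $V\cup\{0\}$, vanish outside $D$, and be locally constant away from at most $CR$ segments of length at most one. Suppose that $\|Z(z)-e(w)\|^2\le CR$ for some $w\in H^1_0(D)$. Then a path of at most $C'R^2$ changes at sites of $D$ joins $0$ to the restriction of $z$ to the lattice. Each field $f$ on it satisfies

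$$\|Z(f)-e(w_f)\|^2+\|\nabla f\|^2\le C'R\quad\text{for some }w_f\in H^1_0(D). \tag{3.4}$$

*Proof.* For $s=1/R,2/R,\dots,1$, let $f_s$ be the restriction of $z(x/s)$ to the lattice, with displacement $s\,w(x/s)$. Put $f_0=0$. The discontinuities of $z(x/s)$ meet $O(R)$ cells, and $f_s$ equals $z(x/s)$ on all other cells. This proves (3.4) for $f_s$.

Increasing $s$ by $1/R$ moves each segment a distance less than $3$, so it changes $O(R)$ sites. Changing these one at a time preserves (3.4), with a larger constant. ∎

### C. Absence of deep traps

A droplet of size $R\sim1/h$ cannot simply be written over a partly converted sample. Every square of that size may already contain martensite, and overwriting it could cost elastic energy of order $R^2$. We show that some square can be emptied at cost $O(R)$.

**Proposition 5.** Consider TCR, TO, or SO with $\gamma=1$. There are constants $K_0,\epsilon,C>0$ with the following property. Let $h$ be small, $R=\lceil K_0/h\rceil$ and $L\ge5R$. If $M(S)\le\epsilon N$ and $G(S)\le\epsilon hN$, there is a square $Q$ of side $4R$ such that:

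1. the domain-wall energy of $S$ in $Q$ is at most $R$;
2. a path of at most $CR^2$ changes in $Q$ starts at $S$, stays at energies $\le E(S)+CR$, and ends at energy $\le E(S)-R$.

We need a theorem of Cagnetti, Chambolle and Scardia [15], in the following special case. Let $y$ be a piecewise $H^1$ displacement on a square $Q$, with jump set of length $\ell$, and let $e(y)$ be its strain away from the jumps. Then there are $v\in H^1(Q)$ and a set $\omega\subset Q$ of perimeter at most $C\ell$ such that

$$v=y\ \text{ on }Q\setminus\omega,\qquad \|e(v)\|_Q\le C\|e(y)\|_Q . \tag{3.5}$$

By scaling, $C$ is independent of the size of $Q$. By the isoperimetric inequality, $\omega$ has area at most $C\ell^2$.

*Proof of Proposition 5.* We will fix a small $\epsilon_1<1$, then $K_0$, and then $\epsilon$.

*Choice of the square.* Let $Q^+$ be $Q$ enlarged by one layer of cells. We require

$$P_{Q^+}\le\epsilon_1R,\quad M_Q\le\epsilon_1R^2,\quad\|Z(S)-e(w_S)\|_Q^2\le R,\quad\|\Theta\|_{Q^+}^2\le R. \tag{3.6}$$

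Average over the $N$ positions of $Q$. By Lemma 3, the second quantity has mean at most $C\epsilon R^2$, and the others have means at most $C\epsilon hR^2\le C\epsilon K_0R$. For small $\epsilon$, Markov's inequality gives a position at which all four bounds hold.

*Isolation of its martensite.* Let $\mathcal M$ be the union of the martensite cells in $Q$. Put $y=w_S$ on $Q\setminus\mathcal M$ and $y=0$ on $\mathcal M$. Its jumps have length at most $\epsilon_1R$. Since $Z(S)=0$ in austenite, (3.6) gives $\|e(y)\|_Q^2\le R$. Take $v$ and $\omega$ from (3.5).

The set $O=\omega\cup\mathcal M$ has perimeter in $Q$ at most $C\epsilon_1R$, and area at most $C\epsilon_1R^2$. A horizontal or vertical line across $Q$ that meets $O$ in positive length either crosses the boundary of $O$ or lies inside $O$. By slicing, the coordinates of such lines have total measure at most $C\epsilon_1R$.

For small $\epsilon_1$ we can therefore choose a non-integer $r\in(R,2R)$ such that the boundary of $D=(-r,r)^2$ cuts no martensite cell and $w_S-v$ has zero trace on it. Let $X=S\mathbf 1_D$ and $w=(w_S-v)\mathbf 1_D\in H^1_0(D)$. Then

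$$\|Z(X)-e(w)\|\le\|Z(S)-e(w_S)\|_Q+\|e(v)\|_Q\le C\sqrt R .$$

The field $X$ has at most $R$ unit edges of discontinuity, so Lemma 4 applies to it.

*The path.* Leave $S$ unchanged outside $D$. First shrink $X$ to zero, by reversing the path of Lemma 4. Then use Lemma 4 again to grow the droplet (3.3) to circumradius $R$.

Each configuration visited is $S+f$, with $f$ satisfying (3.4). By Lemma 3(a,b), (3.6) and Cauchy-Schwarz,

$$G(S+f)-G(S)=\|\nabla f\|^2+2\langle\nabla f,\nabla S\rangle+aW(f)+2aW(f,S)\le C_1R,$$

where $C_1$ is independent of $K_0$ and $\epsilon_1$. Along the path, the term $-hM$ rises by at most $h\epsilon_1R^2\le2K_0R$.

The final droplet has at least $2c_1R^2$ sites, for a geometric constant $c_1$. Taking $\epsilon_1\le c_1$, the final energy change is at most $C_1R-c_1hR^2$. The choice $K_0=(C_1+1)/c_1$ makes this at most $-R$. ∎

## IV. Conversion times for vector order parameters

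**Theorem 1.** Consider TCR, TO, or SO with $\gamma=1$, at any stiffness $a>0$. There are constants $c,C,h_0,\nu>0$ such that the following holds. Let $0<h\le h_0$, $L\ge C/h$ and $b\ge4\ln(qN)$. From any initial configuration with at most $c/h$ martensite sites,

$$e^{cb/h}\le t_\nu\le e^{Cb/h} \tag{4.1}$$

with probability at least $1-e^{-cb/h}$.

By (2.5), this is the Vogel-Fulcher law $\ln t_\nu\asymp E_0/(T_0-T)$. The converted fraction $\nu$ does not depend on temperature or system size.

*Proof of the lower bound.* Put $m=\lfloor h^{-2}\rfloor$. For $L\ge C/h$ we have $m\le\nu N\le N/2$, so the process must visit $B=\{M=m\}$ by time $t_\nu$.

On $B$, the lattice isoperimetric inequality gives $G\ge P\ge2\sqrt m\ge2hm$. Hence $E\ge G/2\ge P/4+\sqrt m/2$, and Lemma 1(i) gives $\mu(B)\le eq\,e^{-b\sqrt m/2}$.

Every configuration has $G\le(8+2a)M$, so $\mu(S_0)\ge e^{-b/(10h)}$ for small $c$. Since $qN\le e^{b/4}$, Lemma 1(ii) now gives, for small $h$,

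$$\Pr(t_\nu\le t)\le t\,e^{-b/(4h)}. \tag{4.2}$$

Take $t=e^{b/(8h)}$.

*Proof of the upper bound.* Take $\epsilon\le1$ and $R$ from Proposition 5. Put $\nu=\epsilon/4$ and

$$\Omega=\{M<\nu N,\ G\le\epsilon hN\}.$$

The initial state lies in $\Omega$, and has $G(S_0)\le\epsilon hN/4$.

Assign to each $S\in\Omega$ the path of Proposition 5. Given one configuration on this path, $S$ is determined by the position of $Q$ and the restriction of $S$ to $Q$. That restriction has wall energy at most $R$. By Lemma 1(i), there are at most $N\,eq\,e^{bR/4}\le e^{bR/2}$ possibilities.

Lemma 2 thus applies with $p=1$, $J=J'=e^{bR/2}$, $\Delta=R$, $\Gamma=CR$ and $n=CR^2$. It gives $\lambda\ge e^{-C_2bR}$. At time $t=e^{(C_2+1)bR}$, the probability of not having left $\Omega$ is at most $\exp(CbN-e^{bR})\le e^{-bR}$.

It remains to exclude an exit into $B'=\{M<\nu N,\ G>\epsilon hN\}$. On this set,

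$$E\ge P/4+\tfrac34\epsilon hN-\nu hN=P/4+\epsilon hN/2 .$$

By Lemma 1, the process enters $B'$ by time $t$ with probability at most $eqNt\,e^{-b\epsilon hN/4}$. If $L\ge C/h$ with $C$ large, then $\epsilon hN/4\ge(C_2+3)R$, and this probability is at most $e^{-bR}$. Every other exit from $\Omega$ has $M\ge\nu N$. ∎

The proof gives slightly more. The lower bound also holds for $t_m\ge t_\nu$, and for $\gamma=\sqrt2$. The upper bound allows up to $chN$ initial seeds.

## V. Conversion times for the scalar order parameter

**Theorem 2.** Consider SR at any positive stiffnesses. There are constants $c,C,h_0>0$ such that the following holds. Let $0<h\le h_0$, $L\ge Ch^{-3/2}$ and $b\ge4\ln(qN)$. Starting from austenite,

$$e^{cb/h^{3/2}}\le T(h^{-5/2})\le e^{Cb/h^{3/2}} \tag{5.1}$$

with probability at least $1-e^{-cb/h^{3/2}}$. The lower bound allows up to $ch^{-3/2}$ initial seeds.

For any fixed fraction $\nu$ and small $h$, we have $t_\nu\ge T(h^{-5/2})$. Thus SR violates the upper bound in (4.1).

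*Proof of the lower bound.* We first show that

$$G\ge c\min(M^{3/5},L)\qquad\text{if }M\le cN. \tag{5.2}$$

The exponent $3/5$ and the Fourier argument are those of Rüland and Tribuzio [11], adapted here to the periodic lattice.

Let $0<s\le1$. Shifting $S$ by $j$ sites along an axis changes it by at most $2jP$ in squared norm. Averaging this bound over $1\le j\le\lceil C/s\rceil$ gives $\sum_{|k|>s}|\hat S|^2\le CP/s$.

For $|k|\le s$ at distance at least $s^{3/2}$ from both diagonals, the kernel in (2.4) is at least $cs$. There remain at most $C(1+sL+s^{5/2}N)$ wavevectors, each with $|\hat S|^2\le M^2/N$. Parseval's identity gives

$$M\le C_3G/s+CM^2\,(1/N+s/L+s^{5/2}).$$

Choose $s=2C_3G/M$. If this exceeds $1$, then (5.2) is immediate. Otherwise $1\le C(M/N+G/L+G^{5/2}M^{-3/2})$, which also implies (5.2).

Now take $m=\lfloor c'h^{-5/2}\rfloor$ with $c'$ small. On $\{M=m\}$, (5.2) gives $G\ge2hm$ and $G\ge ch^{-3/2}$. Hence $E\ge P/4+ch^{-3/2}$, and Lemma 1 gives the lower bound as in (4.2).

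*Proof of the upper bound.* Let $R=\lceil h^{-3/2}\rceil$ and $d_\pm=(1,\pm1)/\sqrt2$. Define

$$w(x)=2d_-\max\{0,\ R^{2/3}-R^{-1/3}|x\cdot d_-|-|x\cdot d_+|\}. \tag{5.3}$$

Its support is a thin rhombus of area $2R^{5/3}$. Put $z=(-\mathrm{sgn}(x\cdot d_+),0)$ on the rhombus and $z=0$ elsewhere. Then $|Z(z)-e(w)|\le CR^{-1/3}$ on the rhombus, so $\|Z(z)-e(w)\|^2\le CR$.

Lemmas 4 and 3(a) give a path of at most $CR^2$ steps, with $E\le CR$, from austenite to $B=\{M\ge h^{-5/2}\}$. For a reversible chain, the mean hitting time of $B$ is at most $\mu(B^c)$ times the sum of the inverse conductances along any path to $B$ [16]. Using Lemma 1(i), the mean time is at most

$$eq\,e^{bh^{-3/2}}\cdot CR^2q\,e^{CbR}\le e^{C'b/h^{3/2}} .$$

Markov's inequality completes the proof. ∎

## VI. Conversions near $\tau_4$

We now fix $E_0$ and the temperature, and allow arbitrary seeds and arbitrarily large systems. In this section, constants may also depend on $b$, $h$ and $\nu$.

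**Theorem 3.** Consider TCR, SO or TO, with $\gamma\in\{1,\sqrt2\}$. Let $0<\nu<1$, and suppose that

$$a\gamma\le8,\qquad bh(1-\nu)>\ln q. \tag{6.1}$$

There are $c,t_*,L_0>0$ such that, for every $L\ge L_0$ and every initial configuration,

$$\Pr(t_\nu>t)\le e^{-cN(t-t_*)}. \tag{6.2}$$

The constants can be chosen uniformly in a neighbourhood of $(b,h)$.

Any finite lattice converts eventually, so the content of (6.2) is its uniformity in $L$.

Reference [4] uses $\xi=1$, $E_0\ge3$ and $1\le A_1\le10$, so $a\gamma\le5\sqrt2<8$. It locates $\tau_4$ by $g_L+A_1/4=-1$. There $|g_L|\ge5/4$, which forces $\tau<0$ and $\bar\varepsilon^2\ge4/3$. Hence $bh\ge5>2\ln7$, and (6.1) holds with $\nu=1/2$ for all three transitions. The half-conversion time therefore does not diverge at $\tau_4$, even as $L\to\infty$.

### A. Replacement by fine twins

**Lemma 6.** For each $\delta>0$ there is a $\kappa>0$ such that, for large $L$, every $S$ has a fully martensitic $S^*$ with

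$$P(S^*)\le\delta N,\qquad W(S^*)\le W(S)+\delta N,\qquad\sum_{|k|<\kappa}|\hat S^*-\hat S|^2\le\delta N. \tag{6.3}$$

*Proof.* We use the standard lamination construction [17]. Call a vector $m$ attainable if, for every $\delta'>0$, there are a polygonal $V$-valued pattern $z$ on the unit square and a $w\in H^1_0$ with $\|Z(z-m)-e(w)\|^2\le\delta'$. Every element of $V$ is attainable.

The attainable set is convex. Indeed, the traceless matrix $Z(m_1-m_2)$ is a simple shear. For $m$ between $m_1$ and $m_2$, a sawtooth displacement therefore has strains $Z(m_1-m)$ and $Z(m_2-m)$ in alternate layers. Cutting it off at the boundary gives an error that vanishes with the period. The layers can then be filled, up to a small area, with small squares carrying the patterns for $m_1$ and $m_2$.

So the whole convex hull of $V$, which contains $0$, is attainable. By compactness, finitely many pairs $(z,w)$ suffice at a given accuracy $\delta'$.

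Let $S^\circ$ be the moving average of $S$ over squares of side $\ell^2$. It takes values in this hull, with $W(S^\circ)\le W(S)$ and $|\nabla S^\circ|\le C/\ell^2$. Tile the lattice with blocks of side $\ell$, leaving at most $2\ell L$ sites. On each block $S^\circ$ is within $C/\ell$ of a constant $m$. Define $S^*$ and $w$ there by rescaling the pair for $m$. On the leftover sites use any variant, and $w=0$.

Let $o(1)$ refer to $L\to\infty$ followed by $\ell\to\infty$, uniformly in $S$. Then

$$P(S^*)=o(1)N,\qquad\|Z(S^*-S^\circ)-e(w)\|^2\le[C\delta'+o(1)]N. \tag{6.4}$$

Lemma 3(a) bounds $W(S^*-S^\circ)$ in the same way. Since $W^{1/2}$ is a seminorm and $W(S)\le2N$, the first two claims follow for small $\delta'$ and large $\ell$.

Finally, $e(w)$ and $S^\circ-S$ each have Fourier weight at most $C(\delta',\ell)\kappa^2N$ in $|k|<\kappa$. Together with (6.4), this gives the third claim for small $\kappa$. ∎

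### B. Proof of Theorem 3

Let $M(S)<\nu N$ and $f=S^*-S$. For each of the $N$ translates $Q_x$ of a square $Q$ of side $R$, replace $S$ by $S^*$ on $Q_x$ alone. Brackets denote averages over $x$. Directly,

$$\langle\Delta M\rangle\ge(1-\nu)R^2,\qquad\langle\Delta P\rangle\le\frac{R^2}{N}[P(S^*)-P(S)]+CR. \tag{6.5}$$

Write $U=uu^{T}$. Averaging over translations removes the cross terms between different wavevectors, and gives

$$\langle\Delta W\rangle=\frac{R^2}{N}\Big[W(S^*)-W(S)+\sum_k\hat f^\dagger(U_R-U)\hat f\Big]. \tag{6.6}$$

Here $U_R$ is $U$ convolved with the Fejér probability weights $|\hat{\mathbf 1}_Q|^2/R^2$. These weights are even in each component, and concentrate at zero as $R\to\infty$, uniformly in $L\ge R$.

Away from $k=0$, the periodic matrix $U$ is continuous except at the zone boundary, where $U_{23}$ changes sign. The jump has norm $2|U_{23}|\le\gamma$, and vanishes at the zone corner. Away from the corner, at most half of the concentrated weight lies across the boundary. Also, $K^2\ge4$ on the boundary. For large $R$ it follows that

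$$\|U_R(k)-U(k)\|\le\delta+\gamma K^2/8\qquad(|k|\ge\kappa).$$

By (6.3), the modes $|k|<\kappa$ contribute at most $C\delta N$ to the sum in (6.6), and $\|\nabla f\|^2\le P(S)+C\sqrt\delta N$. Since $a\gamma\le8$, the resulting term $(a\gamma/8)P(S)$ is absorbed by $-P(S)$ in (6.5). Therefore

$$\langle\Delta E\rangle\le-R^2\,[h(1-\nu)-C\sqrt\delta-C/R]. \tag{6.7}$$

Fix $g$ with $(\ln q)/b<g<h(1-\nu)$, and put $3\alpha=h(1-\nu)-g$. For small $\delta$ and large $R$, (6.7) gives $\langle-\Delta E\rangle\ge(g+2\alpha)R^2$.

We next find many squares that have both a large gain and a bounded barrier. Write $W(\cdot,S)=\langle\cdot,F\rangle$, where $\|F\|^2\le4N$. Any change confined to $Q_x$ alters $E$ by at most $R^2Y_x$, where $Y_x=C(1+\|F\|_{Q_x}/R)$. Since $\langle Y^2\rangle\le C$, there is a $Y_0$, independent of $R$, with $\langle Y\mathbf 1_{Y>Y_0}\rangle\le\alpha$.

Let $\chi$ be the fraction of positions with $Y_x\le Y_0$ and $\Delta E\le-gR^2$. Then $g+2\alpha\le\alpha+g+Y_0\chi$, so $\chi\ge\alpha/Y_0$.

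For each such position, make the replacement one site at a time. A given transition belongs to at most $R^2$ squares, and each square has $q^{R^2}$ possible original contents. Lemma 2 applies to $\Omega=\{M<\nu N\}$ with

$$p=\alpha N/Y_0,\quad n=R^2,\quad\Gamma=Y_0R^2,\quad\Delta=gR^2,\quad J=R^2q^{R^2},\quad J'=Nq^{R^2}.$$

Since $bg>\ln q$, the condition $4J'e^{-b\Delta}\le p$ holds for a large $R$ independent of $L$. Thus $\lambda\ge cN$. The prefactor in (2.6) is at most $e^{CN}$, which gives (6.2). All the choices remain valid under small changes of $b$ and $h$. ∎

## VII. Summary and further work

For the Metropolis dynamics of strain pseudospins with the full compatibility potential, we have shown the following.

(1) Vector order parameters obey a Vogel-Fulcher law. For sparse seeds and large $E_0$, the time to convert a fixed small fraction satisfies $\ln t\asymp E_0/(T_0-T)$.

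(2) The law is not generic. The scalar SR transition has nucleation exponent $3/2$. The difference is due to stress-free droplets, which the vector transitions admit and SR does not.

(3) At the parameters of Ref. [4], the half-conversion time is bounded around $\tau_4$, for any seeds and uniformly in system size. We have not estimated the bound $t_*$, which may far exceed the $10^4$ sweeps simulated. The steep rise seen there is thus consistent with a crossover.

The results have limits. Theorems 1 and 2 fix exponents but not coefficients, and they need $E_0$ to be at least of order $\ln L$. They do not treat a fixed seed density, and so do not explain the insensitivity to $E_0$ reported at 2% seeding. The Vogel-Fulcher upper bound remains open for half conversion, and for SO with $\gamma=\sqrt2$. All our proofs use independent random updates, whereas Ref. [4] visits each site once per sweep.

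## Appendix: Internal stresses

We prove Lemma 3. Extending a lattice field to be constant on cells multiplies its Fourier coefficients in the Brillouin zone by $\sigma(k)=K_xK_y/(k_xk_y)$. In the zone, $4/\pi^2\le\sigma\le1$ and $1-\sigma^2\le CK^2$.

Let $u_0$ be (2.3) with $K_\mu$ replaced by $k_\mu$, so that $|u-u_0|\le C|K|$ in the zone. With $\Pi=k^\perp\otimes k^\perp/k^2$, we have $\Pi:Z(z)=-u_0\cdot z$ and $\Pi:\widehat{e(w)}=0$. Hence, for $k\ne0$ in the zone,

$$u\cdot\hat f=-\sigma^{-1}\,\Pi:\hat\rho+(u-u_0)\cdot\hat f=B_1(k)\hat\rho+B_2(k)\widehat{\nabla f}. \tag{A.1}$$

The linear maps $B_1$ and $B_2$ are uniformly bounded, because $|\widehat{\nabla f}|=|K||\hat f|$. Set them to zero at $k=0$ and outside the zone. Parseval's identity gives (a).

For (b), pair (A.1) with $u\cdot\hat S$. Let $\Theta$ be the sum of the absolute values of the continuum inverse transform of $B_1^\dagger(u\cdot\hat S)$ and the lattice inverse transform of $B_2^\dagger(u\cdot\hat S)$. Both claims follow from Parseval's identity. The function $\Theta$ measures the local internal stress of $S$.

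For (c), a symmetric matrix annihilated by $\Pi$ has the form $\mathrm{sym}(ik\otimes\hat w)$, and an affine displacement accounts for $k=0$. So there is a $w_S$ whose squared residual is $\sum_{k\neq0}|u_0\cdot\hat S_c|^2$, where $\hat S_c$ is the continuum transform of $S$. Wavevectors inside the zone contribute at most $2W+CP$. Those outside contribute at most $C\sum_{\rm zone}(1-\sigma^2)|\hat S|^2\le CP$. ∎
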